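\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Endpoint estimates for averages on curves]{A short proof of the endpoint estimates for weighted averages on polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Christ, Dendrinos, Stovall, and Street on uniform endpoint bounds for weighted averages along polynomial curves. The strong type inequality is obtained directly, from a stationary random walk along the curves and a one-dimensional inequality proved by Lagrange interpolation. The argument requires no restricted weak type estimates, Carnot--Carath\'eodory balls, quasiextremals, or dyadic decompositions.
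\end{abstract}

\maketitle

\section{Introduction}

Let $\pi_1,\pi_2:\R^n\to\R^{n-1}$ be smooth maps, and let $\rho\geq0$ be a function on $\R^n$. The bilinear form
$$
\int_{\R^n} f_1\circ\pi_1(x)\,f_2\circ\pi_2(x)\,\rho(x)\,dx
$$
is dual to an operator that integrates $f_1$ over the curves $\pi_1(\pi_2^{-1}(y))$. When the $\pi_j$ are submersions and $\rho$ is a cutoff, Tao--Wright \cite{TW} found the range of Lebesgue exponents for which this form is bounded, up to the boundary of that range. For curves that are polynomial in a suitable sense, Christ--Dendrinos--Stovall--Street \cite{CDSS} proved the endpoint bounds, globally and uniformly, with a weight $\rho$ that generalizes affine arclength.

This article gives a new proof of the main theorem of \cite{CDSS}. Beyond calculus and elementary probability, it relies only on the area and coarea formulas and on B\'ezout's theorem.

\subsection{The theorem}
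Let $X_j:=\star(d\pi_j^1\wedge\cdots\wedge d\pi_j^{n-1})$, regarded as a vector field on $\R^n$. Thus $\pi_j$ is constant on the integral curves of $X_j$, and $|X_j|$ is the Jacobian of $\pi_j$ in the coarea formula. Reading the subscripts of the $X_j$ modulo $2$, we set
$$
\Psi_x(t):=e^{t_nX_n}\circ\cdots\circ e^{t_1X_1}(x),\qquad J(x,t):=\det D_t\Psi_x(t).
$$
To a multiindex $\beta\in\mathbb Z_{\geq0}^n$ we attach
\begin{gather*}
b=b(\beta):=\Bigl(\sum_{j\text{ odd}}(1+\beta_j),\sum_{j\text{ even}}(1+\beta_j)\Bigr),\qquad |b|:=b_1+b_2,\\
J_\beta(x):=\partial_t^\beta J(x,0),\qquad \rho_\beta:=|J_\beta|^{\frac1{|b|-1}},\qquad p_j:=\frac{|b|-1}{b_j}.
\end{gather*}

\begin{theorem}[{\cite[Theorem 1.1]{CDSS}}]\label{T:main}
Let $n\geq3$ and $N\geq1$, and suppose that:\\
\emph{(i)} The Lie algebra $\mathfrak g$ generated by $X_1,X_2$ is nilpotent of step at most $N$, and $e^{tX}(x)$ is a polynomial in $(t,x)$ of degree at most $N$ for every $X\in\mathfrak g$;\\
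\emph{(ii)} For $j=1,2$, almost every fiber $\pi_j^{-1}(y)$ lies in one integral curve of $X_j$.\\
Then there is a constant $C_N$, depending on $N$ alone, such that for every $\beta$,
$$
\Bigl|\int_{\R^n}f_1\circ\pi_1(x)\,f_2\circ\pi_2(x)\,\rho_\beta(x)\,dx\Bigr|\leq C_N\|f_1\|_{p_1}\|f_2\|_{p_2}.
$$
\end{theorem}

Our proof uses nilpotency only to bound $n$ in terms of $N$. If the constant is allowed to depend on $n$, then (i) may be replaced by the assumption that the flows of $X_1$ and $X_2$ are polynomials of degree at most $N$.

\subsection{Background and sketch of proof}
Christ's method of refinements \cite{Ch98} bounds the measure of a set $\Omega$ from below by flowing alternately along $X_1$ and $X_2$ inside $\Omega$ and integrating the Jacobian $J$. Combining this method with lower bounds for integrals of polynomials, Gressman \cite{Gr09} proved local restricted weak type endpoint estimates in the nilpotent case. A way of passing from such estimates to strong type bounds was found in \cite{Ch11}, and was applied to convolutions and restricted X-ray transforms along polynomial curves in \cite{DLW,St10,DS}. The weights $\rho_\beta$ are due to Stovall \cite{St14}.

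The proof in \cite{CDSS} starts from the restricted weak type inequality on $\{\rho_\beta\sim1\}$. It develops a uniform theory of Carnot--Carath\'eodory balls, shows that quasiextremal sets are approximated by such balls, and proves that many balls with very different parameters cannot share a projection. Two summations follow, one over the level sets of the $f_j$ and one over those of $\rho_\beta$. A similar scheme is used in the recent work \cite{Hu} on the Heisenberg group. A different route, through Guth's visibility lemma, reduces strong type bounds on one scaling line to a testing condition \cite{Gr22}. We know of no other proof of Theorem~\ref{T:main} in full.

We keep the iterated flow, but replace $\Omega$ by the probability density $\mu$ proportional to $f_1\circ\pi_1\,f_2\circ\pi_2\,\rho_\beta$. The average lengths of the fibers of $\Omega$ are replaced by two functions $\alpha_1,\alpha_2$. In Section~\ref{S:reduction}, we reduce the theorem to the assertion that $\mu\alpha_1^{b_1}\alpha_2^{b_2}|J_\beta|$ is bounded with high probability.

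In Section~\ref{S:walk}, we choose each time $t_j$ at random, according to the restriction of $\mu$ to the current integral curve. Every point of the resulting walk has density $\mu$, so nothing needs to be refined. B\'ezout's theorem bounds $J$ along the walk with high probability. We then undo the steps one at a time, trading the value of a polynomial at $t_j$ for a derivative at $t_j=0$.

For general polynomials, this trade costs a logarithm. Our main observation is that it costs nothing for polynomials that vanish at $t_j=0$, as $J$ does for $1<j<n$. The reason is that Lagrange interpolation then bounds the derivative by an integrable sum of Poisson kernels. There is even room to spare, which we use in Section~\ref{S:first} to differentiate in $t_1$. The one-dimensional estimates are proved in the appendix, Section~\ref{S:poly}.

Several ingredients have precedents. The vanishing of $J$ on $\{t_j=0\}$, and an interchange of $X_1$ and $X_2$ when $n=3$, are also exploited in \cite{CDSS}. The closest relatives of our one-dimensional lemma are the inequalities of \cite[Section 1]{Gr09}, which treat general probability measures by means of Lagrange interpolation and Vandermonde determinants. Comparing a density with its marginals is the viewpoint of \cite{CC}, and walks built by conditional resampling are familiar from entropy arguments in graph theory, such as \cite{KR}. Our interpolation nodes are weighted Fekete points \cite{ST} of a random sample, and the symmetry argument applied to them is the sampling lemma of \cite{GW}. Poisson kernels appear in a similar way in Bernstein inequalities for rational functions \cite{BE}. None of these results is assumed below.

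\subsection*{Notation}
A quantity is \emph{bounded} if it is at most a constant depending only on $N$, and $A\lesssim B$ means that $A\leq CB$ with $C$ bounded. A random variable $Y\geq0$ is \emph{tame} if
$$
\Prob(Y>\lambda)\leq C\lambda^{-c},\qquad \lambda\geq1,
$$
with $C$ and $c>0$ depending only on $N$. The constants in a conclusion may depend on those in the hypotheses. By Markov's inequality, $\E Y\lesssim1$ implies that $Y$ is tame. The square root of a tame variable is tame, and so is a product of boundedly many tame variables, whatever their joint law. A tame constant is bounded.

\section{Reduction to a tail bound}\label{S:reduction}

In this section, we deduce Theorem~\ref{T:main} from a statement about probability densities. We first record the properties of $J$ that will be needed.

\begin{lemma}\label{L:J}
The flows of $X_1$ and $X_2$ preserve Lebesgue measure. The polynomial $J$ is independent of $t_n$, vanishes on $\{t_j=0\}$ for each $1<j<n$, and satisfies
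\begin{equation}\label{E:t1}
J(x,t)=J\bigl(e^{t_1X_1}x,(0,t_2,\ldots,t_n)\bigr).
\end{equation}
If $J\not\equiv0$, then $n<2^{N+1}$.
\end{lemma}

\begin{proof}
The form $d\pi_j^1\wedge\cdots\wedge d\pi_j^{n-1}$ is closed, so $X_j$ is divergence-free and $\det De^{tX_j}=1$. Changing $t_n$ composes $\Psi_x$ with such a flow, and hence does not change $J$. On $\{t_j=0\}$, the map $\Psi_x$ depends on $t_{j-1},t_{j+1}$ only through their sum, so two columns of $D\Psi_x$ coincide. The identity \eqref{E:t1} is the group law for $e^{tX_1}$.

For $X,X'\in\mathfrak g$ we have $\frac d{dt}(e^{tX})_*X'=-(e^{tX})_*[X,X']$, so nilpotency and Taylor's formula give $(e^{tX})_*X'\in\mathfrak g$. Thus every column of $D\Psi_x(t)$ is the value at $\Psi_x(t)$ of an element of $\mathfrak g$. If $J\not\equiv0$, it follows that $n\leq\dim\mathfrak g\leq2+\cdots+2^N$.
\end{proof}

The theorem is trivial when $J_\beta\equiv0$, so \emph{we assume from now on that $J_\beta\not\equiv0$}. Then $n$, the degrees of $\Psi$ and $J$, and the entries of $\beta$ are bounded, and
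\begin{equation}\label{E:beta}
\beta_n=0,\qquad \beta_j\geq1\quad\text{for }1<j<n.
\end{equation}
Moreover, $X_1$ and $X_2$ are nonzero polynomials, so they vanish only on a null set.

Let $\mu\in L^\infty(\R^n)$ be a compactly supported Borel probability density. We regard functions on $\R^n$ as random variables with respect to $\mu\,dx$, and call a Borel function a \emph{weight} if it takes values in $(0,\infty)$ $\mu$-almost everywhere. With subscripts again read modulo $2$, define
$$
\mu_j(x):=\int_\R\mu(e^{tX_j}x)\,dt,\qquad \alpha_j:=\frac{\mu_j}{\mu},\qquad \alpha^b:=\alpha_1^{b_1}\alpha_2^{b_2}.
$$
The function $\mu_j$ is constant on the integral curves of $X_j$. It is finite where $X_j\neq0$, because nonconstant polynomial curves are proper. The set $S:=\{\mu_j=0\}$ is invariant under the flow, so $\int_S\mu=\int_S\int_0^1\mu(e^{tX_j}x)\,dt\,dx=0$. Hence $\mu_j$ and $\alpha_j$ are weights.

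\begin{proposition}\label{P:tail}
The function $\mu\alpha^b|J_\beta|$ is tame, uniformly in $\mu$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}, conditional on Proposition~\ref{P:tail}]
We may take the $f_j$ to be finite, nonnegative Borel functions with $\|f_j\|_{p_j}=1$. Let $\phi:=f_1\circ\pi_1\,f_2\circ\pi_2\,\rho_\beta$ and $\Omega:=\{x:|x|\leq R,\ \phi(x)\leq R\}$. By monotone convergence, it suffices to bound $A:=\int_\Omega\phi$ independently of $R$. We may assume that $A>0$, and we set
$$
\mu:=A^{-1}\phi\chi_\Omega,\qquad \eta_j:=\frac{(f_j\circ\pi_j)^{p_j}}{\mu_j}.
$$
By the coarea formula \cite[3.2.12]{Fed},
$$
\E\eta_j=\int_{\R^{n-1}}f_j(y)^{p_j}\int_{\pi_j^{-1}(y)\cap\{X_j\neq0,\,\mu_j>0\}}\frac{\mu}{\mu_j}\,\frac{d\mathcal H^1}{|X_j|}\,dy.
$$
By (ii) and the definition of $\mu_j$, the inner integral is at most $1$ for almost every $y$. Thus $\E\eta_j\leq1$, and $\eta_j$ is tame. Since $p_jb_j=|b|-1$, we have, $\mu$-almost everywhere,
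$$
\mu\alpha^b|J_\beta|\,\eta_1^{b_1}\eta_2^{b_2}=(\phi/\mu)^{|b|-1}=A^{|b|-1}.
$$
So the constant $A^{|b|-1}$ is tame, and $A\lesssim1$.
\end{proof}

\section{A random walk along the fibers}\label{S:walk}

Here we prove Proposition~\ref{P:tail} when $\beta_1=0$, with an extra factor that will later supply the derivatives in $t_1$. Let $m\geq0$ be a bounded integer. We say that a weight $v$ has \emph{order $m$ along $X_j$} if, for almost every $z\in\R^n$, there is a nonempty set $Z\subseteq\C$ of bounded cardinality such that
$$
v(e^{sX_j}z)\lesssim\dist(s,Z)^{-m}\qquad\text{for almost every }s\in\R.
$$
For instance, the constant $1$ has order $0$.

\begin{proposition}\label{P:walk}
Assume that $\beta_1=0$. If $1<i<n$ and $v$ has order $m$ along $X_i$, then $\mu\alpha^b|J_\beta|\,\alpha_i^mv$ is tame.
\end{proposition}

By a \emph{$j$-step from $x$} we mean a real random variable with density
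$$
\nu_{j,x}(t):=\frac{\mu(e^{tX_j}x)}{\mu_j(x)}=\frac1{\alpha_j(e^{tX_j}x)}.
$$
If $x$ has density $\mu$ and $t$ is a $j$-step from $x$, then $e^{tX_j}x$ also has density $\mu$. Indeed, since the flow preserves $\mu_j$ and Lebesgue measure, the pair $(y,t):=(e^{tX_j}x,t)$ has density $\mu(e^{-tX_j}y)\mu(y)/\mu_j(y)$, and the integral of this in $t$ is $\mu(y)$.

The next lemma allows us to undo a step.

\begin{lemma}\label{L:undo}
Let $x$ be a random point with density $\mu$, and let $P$ be a random real polynomial of bounded degree with $P(0)=0$. Suppose that, conditionally on $(x,P)$, $t$ is a $j$-step from $x$. Let $w$ be a weight, let $v$ have order $m$ along $X_j$, and let $k\geq1$ be a bounded integer. If $w(e^{tX_j}x)|P(t)|$ is tame, then so is
$$
(wv\alpha_j^{k+m})(x)\,|P^{(k)}(0)|.
$$
\end{lemma}

Note that $P$ may depend on $x$ in an arbitrary way.

\begin{proof}[Proof of Proposition~\ref{P:walk}, conditional on Lemma~\ref{L:undo}]
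Let $x_0$ have density $\mu$. For $j=1,\ldots,n$, given $x_0,t_1,\ldots,t_{j-1}$, let $t_j$ be a $j$-step from $x_{j-1}$, and set $x_j:=e^{t_jX_j}x_{j-1}$. Each $x_j$ has density $\mu$. Put $(v_i,m_i):=(v,m)$ and $(v_l,m_l):=(1,0)$ for $l\neq i$, and define
\begin{gather*}
K_j(t_1,\ldots,t_j):=\bigl(\partial_{t_{j+1}}^{\beta_{j+1}}\cdots\partial_{t_n}^{\beta_n}J\bigr)\bigl(x_0,(t_1,\ldots,t_j,0,\ldots,0)\bigr),\\
W_j:=\mu\prod_{l>j}v_l\alpha_l^{1+\beta_l+m_l},\qquad
Y_j:=W_j(x_j)\,|K_j(t_1,\ldots,t_j)|\prod_{l\leq j}\alpha_l(x_l).
\end{gather*}
We will show by downward induction that every $Y_j$ is tame. This suffices, because $K_1(t_1)=J_\beta(x_1)$ by \eqref{E:t1}, so that $Y_1=(\mu\alpha^b|J_\beta|\,\alpha_i^mv)(x_1)$.

By B\'ezout's theorem \cite[Example 12.3.1]{Ful}, a system of $n$ polynomial equations of degree at most $d$ in $\C^n$ has at most $d^n$ isolated solutions. Hence each point has a bounded number of preimages $t$ under $\Psi_{x_0}$ with $J(x_0,t)\neq0$. Given $x_0$, the vector $t$ has density $\prod_l\alpha_l(x_l)^{-1}$, so the area formula \cite[3.2.5]{Fed} yields
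$$
\E(Y_n\mid x_0)\leq\int_{\R^n}\mu(\Psi_{x_0}(t))\,|J(x_0,t)|\,dt\lesssim\int_{\R^n}\mu=1.
$$
Thus $Y_n$ is tame. Next, $Y_{n-1}=Y_n$, because $J$ is independent of $t_n$ and $W_{n-1}=\mu\alpha_n=\mu_n$ takes the same value at $x_{n-1}$ and $x_n$.

Now let $1<j<n$, and suppose that $Y_j$ is tame. We may write $Y_j=w(x_j)|P(t_j)|$, where
$$
w:=W_j\alpha_j,\qquad P(u):=K_j(t_1,\ldots,t_{j-1},u)\prod_{l<j}\alpha_l(x_l).
$$
Since $J$ vanishes identically on $\{t_j=0\}$, we have $P(0)=0$. By \eqref{E:beta}, Lemma~\ref{L:undo} applies with $x=x_{j-1}$, $k=\beta_j$, and the weight $v_j$. It shows that
$$
(wv_j\alpha_j^{\beta_j+m_j})(x_{j-1})\,|P^{(\beta_j)}(0)|=Y_{j-1}
$$
is tame.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:undo}]
Let $D$ be a bounded integer that dominates $k$, $m$, $\deg P$, and the cardinalities of the sets $Z$ associated to $v$. Fix $\lambda\geq1$ and an integer $M>D$. Conditionally on $(x,P)$, let $u_1,\ldots,u_M$ be independent $j$-steps from $x$. Let $\mathcal E$ be the event that
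\begin{equation}\label{E:event}
(wv\alpha_j^{k+m})(x)\,|Q^{(k)}(0)|\leq C\lambda^{k+m}\max_{l}w(e^{u_lX_j}x)|Q(u_l)|
\end{equation}
for \emph{every} real polynomial $Q$ of degree at most $D$ with $Q(0)=0$. (It is enough to test rational coefficients, so $\mathcal E$ is measurable.) We claim that, for a suitable bounded $C$,
\begin{equation}\label{E:bad}
\Prob(\mathcal E^c)\lesssim M^{-1}+\lambda^{-1}.
\end{equation}

This probability depends only on the law of $(x,u_1,\ldots,u_M)$, which can be realized as follows. Let $z$ have density $\mu$; given $z$, let $s,s_1,\ldots,s_M$ be independent $j$-steps from $z$; and set $x:=e^{sX_j}z$ and $u_l:=s_l-s$. The law is the right one because $x$ has density $\mu$ and $\nu_{j,x}(u)=\nu_{j,z}(s+u)$. For $\mu$-almost every $z$, we may apply Lemma~\ref{L:sample} to the density $\nu:=\nu_{j,z}$, the function $u\mapsto w(e^{uX_j}z)$, and the set $Z$ associated to $v$ and $z$. The polynomials $Q(\cdot-s)$ vanish at $s$, while $\alpha_j(x)=1/\nu(s)$ and $v(x)\lesssim\dist(s,Z)^{-m}$. So \eqref{E:sample} implies \eqref{E:event}, and integrating in $z$ gives \eqref{E:bad}.

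We return to the original probability space and take $Q=P$ in \eqref{E:event}. Each of the $M$ terms in the maximum is tame by hypothesis. Therefore
$$
\Prob\bigl((wv\alpha_j^{k+m})(x)\,|P^{(k)}(0)|>C\lambda^{k+m+1}\bigr)\lesssim M\lambda^{-c}+M^{-1}+\lambda^{-1}.
$$
The choice $M:=D+\lceil\lambda^{c/2}\rceil$ completes the proof.
\end{proof}

\section{Derivatives in the first variable}\label{S:first}

We now remove the restriction $\beta_1=0$. Let $m:=\beta_1$ and $F:=J_{(0,\beta_2,\ldots,\beta_n)}$. By \eqref{E:t1}, $J_\beta=X_1^mF$. In particular $F\not\equiv0$, and
$$
v:=|J_\beta/F|
$$
is a weight. It has order $m$ along $X_1$: if $F(z)\neq0$, then $q(s):=F(e^{sX_1}z)$ is a nonzero polynomial of bounded degree, $v(e^{sX_1}z)=|q^{(m)}(s)/q(s)|$, and \eqref{E:factor} applies.

\begin{proof}[Proof of Proposition~\ref{P:tail} for $n\geq4$]
Apply Proposition~\ref{P:walk} with $i=3$, the multiindex $(0,\beta_2,\ldots,\beta_n)$, and this $v$. Since $X_3=X_1$ and $\alpha_3=\alpha_1$, the conclusion is that $\mu\alpha^{b(\beta)}|J_\beta|$ is tame.
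\end{proof}

When $n=3$, we have $\beta=(m,k,0)$ with $k\geq1$, and only $i=2$ is available. We will combine the walk with the one that starts along $X_2$. The two are linked by $\Lambda:=J_{(0,1,0)}$.

\begin{lemma}\label{L:three}
Let $n=3$. Then $\Lambda$ is unchanged when $X_1$ and $X_2$ are interchanged, $\Lambda\not\equiv0$, and $\tilde v:=|F/\Lambda|$ has order $k-1$ along $X_2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:tail} for $n=3$, conditional on Lemma~\ref{L:three}]
Set $U:=\mu\alpha_1^2\alpha_2^2|\Lambda|$. We apply Proposition~\ref{P:walk} with the multiindex $(0,1,0)$ twice: first with the weight $\tilde v^2$, and then, after interchanging $\pi_1$ and $\pi_2$, with the weight $v^2$. This shows that $U\alpha_2^{2k-2}\tilde v^2$ and $U\alpha_1^{2m}v^2$ are tame. Their geometric mean is $\mu\alpha_1^{m+2}\alpha_2^{k+1}|J_\beta|=\mu\alpha^b|J_\beta|$.
\end{proof}

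\begin{proof}[Proof of Lemma~\ref{L:three}]
Fix $z$ with $F(z)\neq0$. The curve
$$
\Gamma(s):=\bigl(De^{sX_2}(z)\bigr)^{-1}X_1(e^{sX_2}z)=(De^{-sX_2})(e^{sX_2}z)\,X_1(e^{sX_2}z)
$$
is a polynomial of bounded degree. Multiplying $D\Psi$ on the left by the inverse of $De^{(s+t)X_2}(z)$, which has determinant $1$, we find that
$$
J\bigl(e^{sX_2}z,(0,t,0)\bigr)=\det\bigl(\Gamma(s),X_2(z),\Gamma(s+t)\bigr).
$$
Since $\Gamma'(0)=[X_2,X_1](z)$, it follows that $\Lambda=\det(X_1,X_2,[X_2,X_1])$. This expression is symmetric in $X_1,X_2$.

Every alternating bilinear form on $\R^3$ is the wedge product of two linear forms. Hence there are polynomials $g,h$ of bounded degree with
\begin{equation}\label{E:gh}
J\bigl(e^{sX_2}z,(0,t,0)\bigr)=g(s)h(s+t)-h(s)g(s+t).
\end{equation}
In particular, $\Lambda(e^{sX_2}z)$ is the Wronskian $\omega:=gh'-hg'$. As $F(z)\neq0$, the polynomials $g,h$ are linearly independent, so $\omega\not\equiv0$ and $\Lambda\not\equiv0$.

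Let $Z$ consist of $0$ and the complex zeros of $g\omega$. Let $s\notin Z$ and $d:=\dist(s,Z)$. For complex $t$ with $|t|\leq d/2$, the right side of \eqref{E:gh} equals
$$
g(s)g(s+t)\int_0^t\frac{\omega(s+u)}{g(s+u)^2}\,du,
$$
which has modulus $\lesssim d|\omega(s)|$ by \eqref{E:factor}. Cauchy's estimate for the $k$-th derivative at $t=0$ now gives $|F(e^{sX_2}z)|\lesssim d^{1-k}|\Lambda(e^{sX_2}z)|$.
\end{proof}

\section{Appendix: Polynomial lemmas}\label{S:poly}

The results of this section are independent of the rest of the article. Polynomials have degree at most $D$, and constants depend only on $D$. If the zeros of $q$ lie in a finite nonempty set $Z\subseteq\C$ and $d:=\dist(s,Z)>0$, then factoring $q$ shows that
\begin{equation}\label{E:factor}
|q^{(m)}(s)|\leq(D/d)^m|q(s)|,\qquad 2^{-D}\leq\Bigl|\frac{q(s+t)}{q(s)}\Bigr|\leq2^D\quad\text{for }|t|\leq d/2.
\end{equation}

The following estimate was used in the proof of Lemma~\ref{L:undo}.

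\begin{lemma}\label{L:sample}
Let $\nu$ be a probability density on $\R$, let $w$ be a Borel function with $0<w<\infty$ $\nu$-almost everywhere, and let $Z\subseteq\C$ with $1\leq\#Z\leq D$. Let $1\leq k\leq D$, $0\leq m\leq D$, $M>D$, and $\lambda\geq1$. If $s,s_1,\ldots,s_M$ are independent with density $\nu$, then outside an event of probability $\lesssim M^{-1}+\lambda^{-1}$,
\begin{equation}\label{E:sample}
w(s)|P^{(k)}(s)|\leq(\lambda\nu(s))^{k+m}\dist(s,Z)^m\max_lw(s_l)|P(s_l)|
\end{equation}
for all real polynomials $P$ of degree at most $D$ with $P(s)=0$.
\end{lemma}

The condition $P(s)=0$ cannot be dropped. If $\nu(u)=(Tu)^{-1}$ on $[1,e^T]$, $w(u)=u^{-1}$, and $P(u)=u$, then $w|P|=1$, whereas $w|P'|/\nu=T$.

We will deduce Lemma~\ref{L:sample} from a deterministic estimate. A \emph{Poisson kernel} is a function $u\mapsto y/((u-x)^2+y^2)$ with $x\in\R$ and $y>0$.

\begin{lemma}\label{L:lagrange}
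Let $S=\{a_0,\ldots,a_D\}$ be a set of $D+1$ real numbers, let $w_0,\ldots,w_D>0$, and define
$$
L_i(u):=\frac1{w_i}\prod_{l\neq i}\frac{u-a_l}{a_i-a_l}.
$$
There is a sum $H$ of $D(D+1)$ Poisson kernels such that, whenever $s\in\R\setminus S$, $1\leq k\leq D$, and $P$ is a polynomial of degree at most $D$ with $P(s)=0$,
$$
|P^{(k)}(s)|\lesssim H(s)\dist(s,S)^{1-k}\,\max_i|L_i(s)|\,\max_iw_i|P(a_i)|.
$$
\end{lemma}

\begin{proof}
For $i\neq j$, the quotient $R_{ij}:=L_i/L_j$ has the form $\kappa(u-a_j)/(u-a_i)$ with $\kappa\neq0$ real. Completing the square shows that
$$
\frac{|R_{ij}'(u)|}{1+R_{ij}(u)^2}=\frac{|\kappa|\,|a_i-a_j|}{(u-a_i)^2+\kappa^2(u-a_j)^2}
$$
is a Poisson kernel, with $y=|\kappa|\,|a_i-a_j|/(1+\kappa^2)$. Let $H$ be the sum of these kernels.

Given $s$, choose $j$ to maximize $|L_j(s)|$. Then $|R_{ij}(s)|\leq1$, so $|R_{ij}'(s)|\leq2H(s)$. With $\xi_i:=w_iP(a_i)$, Lagrange's formula reads $P/L_j=\xi_j+\sum_{i\neq j}\xi_iR_{ij}$. This function vanishes at $s$, and
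$$
R_{ij}(u)-R_{ij}(s)=R_{ij}'(s)\,(u-s)\,\frac{s-a_i}{u-a_i}.
$$
Therefore
$$
P(u)=(u-s)\sum_{i\neq j}\xi_iR_{ij}'(s)\,q_i(u),\qquad q_i(u):=L_j(u)\frac{s-a_i}{u-a_i}.
$$
Each $q_i$ is a polynomial whose zeros lie in $S$, and $q_i(s)=L_j(s)$. Since $P^{(k)}(s)=k\sum_{i\neq j}\xi_iR_{ij}'(s)q_i^{(k-1)}(s)$, the lemma follows from \eqref{E:factor}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:sample}]
Almost surely, the $M+1$ samples are distinct and $w$ is positive and finite at each of them. For a set $S$ of $D+1$ samples, let
$$
V(S):=\prod_{a\in S}w(a)\prod_{a,a'\in S,\ a<a'}(a'-a).
$$
Choose $S=\{a_0,\ldots,a_D\}$ to maximize $V$ among subsets of $\{s_1,\ldots,s_M\}$, breaking ties by the indices. Then $S$ is independent of $s$. Let $L_i$ and $H$ be as in Lemma~\ref{L:lagrange}, with $w_i:=w(a_i)$.

Replacing $a_i$ by $s$ multiplies $V(S)$ by $w(s)|L_i(s)|$. If this factor exceeds $1$ for some $i$, then $s$ belongs to every maximizer of $V$ among subsets of $\{s,s_1,\ldots,s_M\}$. At most $D+1$ of the $M+1$ samples can have this property, and by symmetry they all have it with the same probability. Thus $w(s)\max_i|L_i(s)|\leq1$ outside an event of probability at most $(D+1)/(M+1)$. In that case, with $d(u):=\dist(u,S\cup Z)$, Lemma~\ref{L:lagrange} gives
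\begin{equation}\label{E:almost}
w(s)|P^{(k)}(s)|\leq CH(s)d(s)^{1-k-m}\,\dist(s,Z)^m\max_lw(s_l)|P(s_l)|
\end{equation}
for all $P$ vanishing at $s$.

Let $\theta:=1/(k+m)\in(0,1]$ and $G:=(CH)^\theta d^{\theta-1}$. We claim that $\int_\R G\lesssim1$. Indeed, $G$ is dominated by a bounded sum of functions $p(u)^\theta|u-a|^{\theta-1}$, with $p$ a Poisson kernel and $a$ the real part of a point of $S\cup Z$. The substitution $u\mapsto x+yu$ turns the integral of such a function into
$$
\int_\R(1+u^2)^{-\theta}|u-a'|^{\theta-1}\,du\leq2\int_\R(1+u^2)^{-\theta}|u|^{\theta-1}\,du\lesssim1,
$$
where $a'\in\R$, and where we have split the first integral according to which of $|u|$ and $|u-a'|$ is smaller.

The function $G$ does not depend on $s$, so
$$
\E\Bigl(\frac{G(s)}{\nu(s)}\Bigm|s_1,\ldots,s_M\Bigr)\leq\int_\R G\lesssim1.
$$
By Markov's inequality, outside an event of probability $\lesssim\lambda^{-1}$ we have $G(s)\leq\lambda\nu(s)$, that is, $CH(s)d(s)^{1-k-m}\leq(\lambda\nu(s))^{k+m}$. Inserting this into \eqref{E:almost} proves \eqref{E:sample}.
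\end{proof}

\end{document}
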